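\documentclass[11pt, oneside, reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathsf{e}}
\newcommand*\norm[1]{\lVert#1\rVert}
\newcommand*\abs[1]{\lvert#1\rvert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Lipschitz extensions via spanning forests]{Lipschitz extensions to
finitely many points via spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basso proved that a Banach space valued map on a finite subset of a Hilbert
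space extends to \(m\) further points with its Lipschitz constant multiplied by
at most \(\sqrt{m+1}\), and he obtained a corresponding bound for metric
transforms. We give a short elementary proof of this theorem in its full
generality. The extension is an average over spanning forests, and the number
\(m+1\) enters as the degree of a polynomial. The method also applies to
arbitrary closed subsets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A Lipschitz map can rarely be extended without increasing its Lipschitz
constant, Kirszbraun's theorem \cite{Kirszbraun} being a notable exception.
Fundamental bounds for this increase are due to Johnson, Lindenstrauss, and
Schechtman \cite{JLS}, Ball \cite{Ball}, and Lee and Naor \cite{LeeNaor}. In
\cite{Basso}, Basso found bounds that depend only on the number of points that
are added to the domain. The purpose of this article is to give a simple proof
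of his main result, Theorem \ref{thm:main} below.

We first fix some terminology. As in \cite{Basso}, a \textit{quasi-metric} on a
set is a non-negative symmetric function of two points that is zero on the
diagonal. For a map \(f\colon (S,\rho_S)\to (Y,\rho_Y)\) between quasi-metric
spaces, \(\Lip(f)\) is the infimum of all \(L\geq 0\) with
\(\rho_Y(f(x),f(y))\leq L\rho_S(x,y)\) for all \(x,y\in S\). A
\textit{retraction} of a set \(X\) onto \(S\subset X\) is a map \(X\to S\) that
fixes every point of \(S\). Throughout, \(S\) is non-empty. Given a metric space
\(X\), let \(\ee^m(X,Y)\) be the infimum of all \(C\geq 1\) with the following
property: if \(S\subset X\) is closed and \(T\subset X\) has at most \(m\)
points, then each Lipschitz map \(f\colon S\to Y\) has an extension
\(\overline f\colon S\cup T\to Y\) with \(\Lip(\overline f)\leq C\Lip(f)\).
Without any assumption on the spaces one has the following bound.

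\begin{theorem}[{\cite[Theorem 1.1]{Basso}}]\label{thm:metric}
For every metric space \(X\), every quasi-metric space \(Y\) and every integer
\(m\geq 1\), we have \(\ee^m(X,Y)\leq m+1\).
\end{theorem}

The deeper result of \cite{Basso} concerns subsets of a Hilbert space \(H\). If
\(F\colon[0,+\infty)\to[0,+\infty)\) vanishes at \(0\), we write \(F[H]\) for
the set \(H\) with the quasi-metric \(F(\norm{x-y})\).

\begin{theorem}[{\cite[Theorem 1.3]{Basso}}]\label{thm:main}
Let \(H\) be a Hilbert space and \(E\) a Banach space. Let
\(F\colon[0,+\infty)\to[0,+\infty)\) be such that \(F(0)=0\) and
\(u\mapsto F(\sqrt u)\) is concave and strictly increasing. Suppose that
\(X\subset F[H]\) is finite, \(S\subset X\), and \(m:=\abs{X\setminus S}\). Then
every map \(f\colon S\to E\) has an extension
\(\overline f\colon X\to\conv(f(S))\) with
\begin{equation}\label{eq:main}
\Lip(\overline f)\leq \sup_{u>0}\frac{F(\sqrt{m+1}\,u)}{F(u)}\,\Lip(f).
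\end{equation}
\end{theorem}

The only earlier proof that we know of is the one in
\cite[Sections 5--7]{Basso}. It combines the hyperplane separation theorem, the
computation of the minimum of a quadratic form, and an inequality for the
\(2\times2\) minors of the inverse of an M-matrix. That inequality in turn
relies on an analysis of sign patterns of generic matrices, on Jacobi's identity
and on a theorem of Markham. Our proof needs neither duality nor matrices. We
obtain Theorem \ref{thm:main} by Jensen's inequality from the following
statement, in which \(F\), \(E\) and \(f\) do not appear.

\begin{proposition}\label{prop:retraction}
Let \(X\) be a finite subset of a Hilbert space, let \(S\subset X\), and set
\(m:=\abs{X\setminus S}\). Then there is a random retraction \(r\colon X\to S\)
such that
\begin{equation}\label{eq:retraction}
\mathbb{E}\,\norm{r(x)-r(y)}^2\leq (m+1)\norm{x-y}^2
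\quad\textrm{ for all } x,y\in X.
\end{equation}
\end{proposition}

The retraction sends each point to its root in a random spanning forest rooted
at \(S\). The edge weights that govern this forest maximize a homogeneous
polynomial of degree \(m+1\), and \eqref{eq:retraction} comes from the first
order condition at the maximum.

The number \(m+1\) cannot be lowered in \eqref{eq:main}, and hence not in
\eqref{eq:retraction}, for any \(m\). Indeed, take \(F(u)=u^2\),
\(X=\{0,1,\ldots,m+1\}\subset\R\), \(S=\{0,m+1\}\) and \(f(s)=s^2\). Then
\(\Lip(f)=1\), while every extension changes by at least \(m+1\) between some two
consecutive integers.

If the maximum is replaced by an approximate maximum, our proof works for
infinite sets \(S\) as well.

\begin{corollary}\label{cor:closed}
For every Hilbert space \(H\), every Banach space \(E\) and every integer
\(m\geq 1\), we have \(\ee^m(H,E)\leq\sqrt{m+1}\).
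\end{corollary}

Mendel and Naor \cite{MendelNaor} quote this bound from the first preprint
version of \cite{Basso}; the later version, to which our numbering refers,
obtains \(\sqrt{m+1}+2\). For large \(m\) the estimate
\(\ee^m(H,E)=O(\sqrt{\log m})\), which follows from \cite{LeeNaor} and
\cite{MendelNaor}, is stronger, but it does not yield \eqref{eq:main}.

Although our proofs are self-contained, the ideas behind them have a history.
Basso proves Theorem \ref{thm:metric} by retracting along a minimal spanning
forest, and our forest is a random counterpart of his. Extending a map by
averaging is the method of Lee and Naor \cite{LeeNaor}; for random retractions
see also C\u{a}linescu, Karloff, and Rabani \cite{CKR}. The double counting in
Section \ref{sec:inequality} goes back to Kirchhoff \cite{Kirchhoff}, cf.\
\cite{PitmanTang} for a modern account of such forest formulas. The result
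closest to Proposition \ref{prop:retraction} that we know of is due to
Derezi\'nski and Warmuth \cite[Theorem 5]{DW}, and is related to earlier work of
Deshpande, Rademacher, Vempala, and Wang \cite{DRVW}. It says that in a least
squares problem with \(m\) unknowns, solving \(m\) equations chosen by volume
sampling gives an expected loss of at most \(m+1\) times the optimum. Applied to
the incidence matrix of a weighted graph, it gives \eqref{eq:retraction} on
weighted average over the pairs \(x,y\). Finally, the device of choosing extremal
weights in order to obtain a uniform bound is borrowed from the theorem of Kiefer
and Wolfowitz \cite{KW} on optimal designs.

The article is organized as follows. Section \ref{sec:exchange} contains an
elementary observation on forests. In Section \ref{sec:metric}, which is not
needed afterwards, we use it to reprove Theorem \ref{thm:metric} in a few lines.
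In Section \ref{sec:inequality} we compare two polynomials in the edge weights.
Proposition \ref{prop:retraction}, Theorem \ref{thm:main} and Corollary
\ref{cor:closed} are proved in Section \ref{sec:main}.

\section{An exchange property of rooted forests}\label{sec:exchange}
Let \(X\) be a set and let \(S\subset X\) be such that \(m:=\abs{X\setminus S}\)
is finite. An \textit{edge} is a two-element subset of \(X\), and we identify a
graph on the vertex set \(X\) with its set of edges. We call a graph without
cycles
\begin{itemize}
\item a \textit{rooted forest} if each of its components contains exactly one
point of \(S\);
\item a \textit{linked forest} if one component contains exactly two points of
\(S\) and each other component contains exactly one.
\end{itemize}
Let \(\cA\) and \(\cB\) denote the sets of rooted and of linked forests,
respectively. The set \(\cA\) is non-empty, and so is \(\cB\) if
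\(\abs{S}\geq2\). Since a finite tree has one edge fewer than it has vertices,
\[
\abs{A}=m \quad\textrm{and}\quad \abs{B}=m+1
\quad\textrm{ for all } A\in\cA,\ B\in\cB.
\]
For \(A\in\cA\), let \(r_A\colon X\to S\) be the retraction that sends \(x\) to
the point of \(S\) in its component. For \(B\in\cB\), let \(s_B,t_B\) be the two
points of \(S\) that share a component, in any fixed order, and let
\(P_B\subset B\) be the path from \(s_B\) to \(t_B\).

\begin{lemma}\label{lem:exchange}
For every edge \(e=\{x,y\}\), the assignment \(A\mapsto B:=A\cup\{e\}\) is a
bijection
\[
\{A\in\cA : r_A(x)\neq r_A(y)\}\longrightarrow\{B\in\cB : e\in P_B\}.
\]
If \(x\) precedes \(y\) on \(P_B\), then \(r_A(x)=s_B\) and \(r_A(y)=t_B\).
\end{lemma}

\begin{proof}
If \(r_A(x)\neq r_A(y)\), then \(e\notin A\), and adding \(e\) merges two trees
of \(A\). The points of \(S\) in the new tree are \(r_A(x)\) and \(r_A(y)\), and
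the path between them uses \(e\). Conversely, suppose that \(e\in P_B\) and that
\(x\) precedes \(y\). Deleting \(e\) splits the tree containing \(P_B\) into two
trees, one containing \(s_B\) and \(x\), the other \(y\) and \(t_B\).
\end{proof}

A \textit{weight} is a family \(\lambda=(\lambda_e)\) of non-negative numbers
indexed by the edges. For a finite graph \(G\) we put
\(\lambda^G:=\prod_{e\in G}\lambda_e\), with \(\lambda^\varnothing:=1\).

\section{Proof of Theorem \ref{thm:metric}}\label{sec:metric}
This is Basso's argument, with Lemma \ref{lem:exchange} in place of his greedy
construction of the forest.

\begin{proof}[Proof of Theorem \ref{thm:metric}]
We may suppose that \(X=S\cup T\) and \(\abs{X\setminus S}=m\). Let \(d\) be the
metric of \(X\) and put \(\lambda_{\{x,y\}}:=d(x,y)\). As \(S\) is closed, the
edges that meet \(X\setminus S\) have length at least some \(\delta>0\). Rooted
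forests contain no other edges, so \(\lambda^A\geq\delta^m\) for all
\(A\in\cA\). Given \(\epsilon>0\), we can thus choose \(A\in\cA\) with
\(\lambda^A\leq(1+\epsilon)\lambda^{A'}\) for all \(A'\in\cA\).

Let \(e=\{x,y\}\) satisfy \(r_A(x)\neq r_A(y)\) and set \(B:=A\cup\{e\}\). By
Lemma \ref{lem:exchange}, for each \(e'\in P_B\) the graph
\(A':=B\setminus\{e'\}\) is a rooted forest. Since
\(\lambda^{A'}=\lambda^A\lambda_e/\lambda_{e'}\), we get
\(\lambda_{e'}\leq(1+\epsilon)\lambda_e\). The path \(P_B\) joins \(r_A(x)\) and
\(r_A(y)\) and has at most \(m+1\) edges, so
\[
d(r_A(x),r_A(y))\leq(1+\epsilon)(m+1)\,d(x,y).
\]
Hence \(f\circ r_A\) extends any Lipschitz map \(f\colon S\to Y\), and
\(\Lip(f\circ r_A)\leq(1+\epsilon)(m+1)\Lip(f)\).
\end{proof}

\section{An inequality involving two forest polynomials}\label{sec:inequality}
From now on \(X\) is a subset of a Hilbert space \(H\), which we regard as a real
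Hilbert space, and all weights have finite support. For an edge \(e=\{x,y\}\) we
write \(\norm{e}:=\norm{x-y}\). We define
\[
Z(\lambda):=\sum_{A\in\cA}\lambda^A,\qquad
Q(\lambda):=\sum_{B\in\cB}\lambda^B\,\norm{s_B-t_B}^2.
\]
Note that \(Q\) is homogeneous of degree \(m+1\). The next lemma is Dirichlet's
principle, written in terms of Kirchhoff's forests.

\begin{lemma}\label{lem:dirichlet}
Every weight \(\lambda\) satisfies
\(Q(\lambda)\leq Z(\lambda)\sum_e\lambda_e\norm{e}^2\).
\end{lemma}

\begin{proof}
For maps \(g,h\colon X\to H\) we set
\[
D(h,g):=\sum_{e=\{x,y\}}\lambda_e\,\big\langle h(x)-h(y),\,g(x)-g(y)\big\rangle.
\]
This is a positive semidefinite symmetric bilinear form. Suppose that \(g\) fixes
every point of \(S\). In the sum \(\sum_A\lambda^AD(r_A,g)\), only the pairs
\((A,\{x,y\})\) with \(r_A(x)\neq r_A(y)\) contribute. Thus, Lemma
\ref{lem:exchange} gives
\[
\sum_{A\in\cA}\lambda^AD(r_A,g)
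=\sum_{B\in\cB}\lambda^B\sum_{\{x,y\}\in P_B}
\big\langle s_B-t_B,\,g(x)-g(y)\big\rangle,
\]
where each edge of \(P_B\) is written so that \(x\) precedes \(y\). The inner sum
telescopes to \(\langle s_B-t_B,g(s_B)-g(t_B)\rangle=\norm{s_B-t_B}^2\), and
therefore
\begin{equation}\label{eq:kirchhoff}
\sum_{A\in\cA}\lambda^AD(r_A,g)=Q(\lambda).
\end{equation}
If \(Z(\lambda)=0\), this shows that \(Q(\lambda)=0\). Otherwise, let
\(h:=Z(\lambda)^{-1}\sum_A\lambda^Ar_A\). Both \(\id\) and \(h\) fix every point
of \(S\), so \eqref{eq:kirchhoff} yields
\(D(h,\id)=D(h,h)=Q(\lambda)/Z(\lambda)\). Consequently,
\[
0\leq D(\id-h,\id-h)=\sum_e\lambda_e\norm{e}^2-\frac{Q(\lambda)}{Z(\lambda)}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We begin with the construction of the random retraction.

\begin{proof}[Proof of Proposition \ref{prop:retraction}]
If \(\abs{S}=1\), the constant map will do, so let \(\abs{S}\geq2\). The weights
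with \(\sum_e\lambda_e\norm{e}^2=1\) form a compact simplex \(\Delta\). Let
\(\lambda\) maximize \(Q\) on \(\Delta\). Since \(Q\) is positive at every
strictly positive weight, Lemma \ref{lem:dirichlet} shows that
\(0<Q(\lambda)\leq Z(\lambda)\). Let \(r:=r_A\), where \(A\in\cA\) is chosen with
probability \(\lambda^A/Z(\lambda)\).

Fix an edge \(e=\{x,y\}\) and \(\tau>0\), and let \(\mu\) be the weight obtained
from \(\lambda\) by adding \(\tau\) to \(\lambda_e\). Then
\(\mu/(1+\tau\norm{e}^2)\in\Delta\), so by maximality and homogeneity,
\begin{equation}\label{eq:upper}
Q(\mu)\leq\big(1+\tau\norm{e}^2\big)^{m+1}Q(\lambda).
\end{equation}
On the other hand, discarding the forests with \(e\notin P_B\) and applying Lemma
\ref{lem:exchange} to the others, we find
\begin{equation}\label{eq:lower}
\begin{split}
\frac{Q(\mu)-Q(\lambda)}{\tau}
&=\sum_{B\in\cB\,:\,e\in B}\lambda^{B\setminus\{e\}}\norm{s_B-t_B}^2\\
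&\geq\sum_{A\in\cA}\lambda^A\norm{r_A(x)-r_A(y)}^2
=Z(\lambda)\,\mathbb{E}\,\norm{r(x)-r(y)}^2.
\end{split}
\end{equation}
As \(Q(\lambda)\leq Z(\lambda)\), the estimates \eqref{eq:upper} and
\eqref{eq:lower} imply
\[
\mathbb{E}\,\norm{r(x)-r(y)}^2\leq\frac{(1+\tau\norm{e}^2)^{m+1}-1}{\tau}.
\]
Letting \(\tau\to0\), we obtain \eqref{eq:retraction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(r\) be given by Proposition \ref{prop:retraction} and define
\[
\overline f(x):=\mathbb{E}\,f(r(x))\quad\textrm{ for all } x\in X.
\]
This map extends \(f\) and takes values in \(\conv(f(S))\). The function
\(\phi(u):=F(\sqrt u)\) is concave and increasing. Hence, by the triangle
inequality, Jensen's inequality and \eqref{eq:retraction},
\begin{align*}
\norm{\overline f(x)-\overline f(y)}_E
&\leq\Lip(f)\,\mathbb{E}\,\phi\big(\norm{r(x)-r(y)}^2\big)\\
&\leq\Lip(f)\,\phi\big((m+1)\norm{x-y}^2\big)
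=\Lip(f)\,F\big(\sqrt{m+1}\,\norm{x-y}\big)
\end{align*}
for all distinct \(x,y\in X\). Dividing by \(F(\norm{x-y})>0\) gives
\eqref{eq:main}.
\end{proof}

It remains to treat closed sets.

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Let \(S\subset H\) be closed and let \(X=S\cup T\). We may suppose that
\(\abs{X\setminus S}=m\) and \(\abs{S}\geq2\). Let \(\Delta\) be the set of
finitely supported weights with \(\sum_e\lambda_e\norm{e}^2=1\). The edges that
meet \(X\setminus S\) have length at least some \(\delta>0\), so by Lemma
\ref{lem:dirichlet},
\[
Q(\lambda)\leq Z(\lambda)\leq\Big(\sum_{e\not\subset S}\lambda_e\Big)^m
\leq\delta^{-2m}\quad\textrm{ for all }\lambda\in\Delta.
\]
Thus \(0<\sup_\Delta Q<+\infty\). Given \(\epsilon>0\), choose
\(\lambda\in\Delta\) with \(\sup_\Delta Q\leq(1+\epsilon^2)Q(\lambda)\), and
define \(r\) as in the proof of Proposition \ref{prop:retraction}. Only finitely
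many forests have positive probability. The estimate \eqref{eq:lower} is
unchanged, and \eqref{eq:upper} holds with an additional factor \(1+\epsilon^2\)
on the right. Taking \(\tau:=\epsilon/\norm{e}^2\), we obtain for all
\(x,y\in X\)
\[
\mathbb{E}\,\norm{r(x)-r(y)}^2\leq C_\epsilon\norm{x-y}^2,\quad\textrm{where }
C_\epsilon:=\frac{(1+\epsilon^2)(1+\epsilon)^{m+1}-1}{\epsilon}.
\]
As in the proof of Theorem \ref{thm:main}, every Lipschitz map \(f\colon S\to E\)
now has the extension \(\overline f:=\mathbb{E}\,f\circ r\) with
\(\Lip(\overline f)\leq\sqrt{C_\epsilon}\,\Lip(f)\). Since \(C_\epsilon\to m+1\)
as \(\epsilon\to0\), the corollary follows.
\end{proof}

\end{document}
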